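\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hk}{\mathcal{H}^{k}_\infty}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Uniqueness for small mass in arbitrary domains]{Uniqueness for supercritical semilinear elliptic equations with small mass in arbitrary smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-local Dirichlet problem $\Delta u+\kappa\,f(u)/\int_\Omega f(u)\,dx=0$ is shown to have exactly one bounded solution for small $\kappa>0$ in every bounded $C^2$ domain of $\R^d$, $d\ge3$, provided $f$ is supercritical in the sense of dimension three and grows at most exponentially. For such nonlinearities, which include $e^u$ and $(1+u)^p$ with $p>5$, this removes star-shapedness from a result of J.~Dolbeault and R.~Sta\'nczy. Both growth conditions are optimal in every dimension. Uniqueness in arbitrary domains also holds for the additive problem with a mass constraint. In star-shaped domains, we replace the usual supercriticality condition by a weaker and sharp one, for local as well as non-local problems. The main tool is a Poho\v{z}aev type inequality for solutions of small mass, in which the dimension is replaced by $3$.
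\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper deals with the uniqueness of nonnegative solutions in $L^\infty\cap H^1_0(\Omega)$ of four bifurcation problems, set in a bounded domain $\Omega\subset\R^d$ of class $C^2$, with $d\ge3$. We use the terminology of J.~Dolbeault and R.~Sta\'nczy \cite{DS}. In the \emph{multiplicative case}, the \emph{local} problem is
\begin{equation}\label{ML}
\Delta u+\lambda\,f(u)=0
\end{equation}
and the \emph{non-local} problem is
\begin{equation}\label{MN}
\Delta u+\kappa\,\frac{f(u)}{\int_\Omega f(u)\,dx}=0\;.
\end{equation}
Their counterparts in the \emph{additive case} are
\begin{equation}\label{AL}
\Delta u+f(u+\mu)=0
\end{equation}
and, with $\mu$ as an additional unknown,
\begin{equation}\label{AN}
\Delta u+f(u+\mu)=0\;,\quad\int_\Omega f(u+\mu)\,dx=M\;.
\end{equation}
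The quantity $-\int_\Omega\Delta u\,dx$, which is prescribed in the non-local problems, is called the \emph{mass}. Let $F$ be a primitive of $f$ and $2^*:=2\,d/(d-2)$. According to \cite{DS}, each of the four problems has at most one solution near the lower end of the range of its parameter if $\Omega$ is \emph{star-shaped}, if
\begin{equation}\label{Sc}
\limsup_{u\to\infty}\frac{F(u)}{u\,f(u)}<\frac1{2^*}\;,
\end{equation}
and if some further conditions on $f$ hold.

Our main result is that the non-local problems require no assumption on the shape of $\Omega$ when
\begin{equation}\label{H}
\limsup_{u\to\infty}\frac{F(u)}{u\,f(u)}<\frac16\quad\mbox{and}\quad\limsup_{u\to\infty}\frac{\log f(u)}u<\infty\;.
\end{equation}
Under this condition, \emph{solutions of \eqref{MN} and \eqref{AN} with small mass are unique in every bounded $C^2$ domain} (Theorems~\ref{Thm:MN} and~\ref{Thm:AN}). This applies to $f(u)=e^u$ and to $f(u)=(1+u)^p$, $p>5$, in all dimensions. If $d=3$, the first half of \eqref{H} is just \eqref{Sc}. One could hope that \eqref{Sc} alone is always enough, but this is false. For every $d\ge3$, uniqueness for \eqref{MN} can fail if the value $1/6$ is allowed in \eqref{H}, or if the exponential bound is replaced by any faster one (Theorem~\ref{Thm:Opt}).

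For the local problem \eqref{ML}, Condition \eqref{H} gives uniqueness for small $\lambda$, in every domain, among the solutions whose mass is below a fixed threshold. If $\Omega$ is star-shaped, we obtain uniqueness among all solutions as soon as
\begin{equation}\label{Sigma}
\Sigma(f):=\liminf_{u\to\infty}\Big(u-2^*\,\frac{F(u)}{f(u)}\Big)
\end{equation}
is positive (Theorem~\ref{Thm:ML}). Condition \eqref{Sc} means that the expression in \eqref{Sigma} grows linearly, and uniqueness can fail if $\Sigma(f)=0$. Similar statements hold for the other three problems.

The method is as follows. If the mass is small and $f$ grows at most exponentially, the energy generated by the large values of $u$ lies almost entirely on a set of small $(d-2)$-dimensional Hausdorff content. The stress-energy tensor has a controlled divergence, and we show that it can concentrate on such a set only if its averages, at suitable scales, have three eigenvalues with almost nonpositive sum. Up to a small relative error, this is the inequality $\int|\nabla u|^2\,dx\le6\,\lambda\int F(u)\,dx$ that Poho\v{z}aev's identity \cite{P} would give in a star-shaped domain of $\R^3$.

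\medskip The paper has the following structure. Section~\ref{Sec:Est} contains the \emph{a priori} estimate on which all uniqueness results rest. The multiplicative case and the counterexamples are the subject of Section~\ref{Sec:Mult}, and the additive case is treated in Section~\ref{Sec:Add}.

\medskip Let us now describe earlier work. Uniqueness for \eqref{ML} with small $\lambda$ in star-shaped domains, under \eqref{Sc}, is due to K.~Schmitt \cite{Schmitt} and R.~Schaaf \cite{Schaaf}. Replacing the dilation field in Poho\v{z}aev's identity by other vector fields gives uniqueness or non-existence results in certain domains which are not star-shaped, see \cite{MM,MP,Schaaf}, and also \cite{Zhang}. For the local problem some geometric condition is unavoidable, as shown by the large radial solutions of the Gelfand equation in an annulus \cite{NS}. The results of \cite{DS} on \eqref{MN} and \eqref{AN} are deduced from the local ones, and therefore inherit their geometric assumption. We are not aware of an earlier uniqueness result for these supercritical non-local problems in general domains.

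In dimension two and for $f(u)=e^u$, small mass implies a uniform bound, by the inequality of H.~Brezis and F.~Merle \cite{BM}. That inequality rests on the logarithmic singularity of the Green function. In higher dimensions, interior $\eps$-regularity for stationary weak solutions of $\Delta u+e^u=0$ was proved by F.~Da~Lio \cite{DaLio} for $d=3$, and recently by H.~Fu, K.~Wang, W.~Wang and K.~Wu \cite{FWWW} for all $d$. Besides the mass, these results involve a condition on the Dirichlet energy, which is relaxed but not removed in \cite{FWWW}. Theorem~\ref{Thm:Est} below concerns bounded solutions of the Dirichlet problem, and assumes nothing on the energy. It shares with \cite{FWWW} the use of the stress-energy tensor, of a constancy lemma, and of the fact that the energy controls the source in $L\log L$.

The principle that a matrix field with controlled divergence must have low rank where it concentrates goes back to W.~Allard's strong constancy lemma \cite{Allard}. It was developed by G.~De~Philippis and F.~Rindler \cite{DR}, and by A.~Arroyo-Rabasa, G.~De~Philippis, J.~Hirsch and F.~Rindler \cite{ADHR}. The proof of Lemma~\ref{Lem:Cube} is an adaptation of their projection argument. Quantitative versions have been obtained in \cite{DGPR,FT} in connection with the anisotropic Michael--Simon inequality. In \cite{DGPR} the field satisfies a pointwise ellipticity condition, whereas our tensor satisfies only an integral inequality. In this respect Proposition~\ref{Prop:Rank} is closer to the theorem of L.~Gennaioli and F.~Rindler on Bouchitt\'e's vanishing mass conjecture (see \cite[Theorem~1.2]{ANV} for the statement), which deals with sets of small volume instead of small $(d-2)$-dimensional content.

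%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An a priori estimate}\label{Sec:Est}

Throughout the paper, $\Omega$ is a bounded $C^2$ domain in $\R^d$, $d\ge3$, with outer normal $\nu$. A \emph{solution} is a nonnegative weak solution in $L^\infty\cap H^1_0(\Omega)$. It belongs to $W^{2,q}(\Omega)$ for all $q<\infty$, hence to $C^1(\overline\Omega)$. We set
\[
k:=d-2
\]
and denote by $\Hk(K)$ the infimum of $\sum_ir_i^k$ over all countable coverings of $K$ by balls of radii~$r_i$. The side of a cube $Q$ is $\ell(Q)$, and $s\,Q$ is the concentric cube of side $s\,\ell(Q)$.

\subsection{Concentration of the energy}

We begin with a linear estimate.

\begin{lemma}\label{Lem:Conc}
Let $\theta\in(0,1/2)$, let $\rho\in L^\infty(\Omega)$ be nonnegative with $\int_\Omega\rho\,dx\le\theta^2$, and let $v\in H^1_0(\Omega)$ solve $-\Delta v=\rho$. Then there is a Borel set $K$ such that $\Hk(K)\le C\,\theta$ and
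\[
\int_{\Omega\setminus K}\big(|\nabla v|^2+\rho\,v\big)\,dx\le C\,\theta\,|\log\theta|\int_\Omega\rho\,\log(e+\rho)\,dx\;,
\]
where $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
Extend $\rho$ by zero and write $I_\alpha\rho:=|x|^{\alpha-d}*\rho$. The Green function of $\Omega$ and its gradient are bounded by $C\,|x-y|^{2-d}$ and $C\,|x-y|^{1-d}$, see \cite{GW}. Hence $0\le v\le C\,I_2\rho$ and $|\nabla v|\le C\,I_1\rho$.

Let $Q_i$ be the maximal dyadic cubes such that $\int_{Q_i}\rho\,dx>\theta\,\ell(Q_i)^k$, and let $K:=\bigcup_i3\,Q_i$. Since $\sum_i\ell(Q_i)^k\le\theta$, we have $\Hk(K)\le C\,\theta$. Define $\bar\rho$ by replacing $\rho$ by its mean value on each $Q_i$. If a dyadic cube $Q$ is contained in no $Q_i$, then $\int_Q\bar\rho\,dx=\int_Q\rho\,dx\le\theta\,\ell(Q)^k$. If $Q\subset Q_i$, then by maximality $\int_Q\bar\rho\,dx\le(\ell(Q)/\ell(Q_i))^d\,2^k\,\theta\,\ell(Q_i)^k\le2^k\,\theta\,\ell(Q)^k$. Thus, for all balls,
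\begin{equation}\label{Morrey}
\int_{B(x,r)}\bar\rho\,dy\le C\,\theta\,r^k\;.
\end{equation}
If $x\notin K$, then $\rho(x)=\bar\rho(x)$, and the distances from $x$ to any two points of the same $Q_i$ are comparable, so that $I_\alpha\rho(x)\le C\,I_\alpha\bar\rho(x)$ for $\alpha=1,2$. As $\int(I_1\bar\rho)^2\,dx$ is a constant multiple of $\int\bar\rho\,I_2\bar\rho\,dx$, the integral to be estimated is at most
\[
C\iint\frac{\bar\rho(x)\,\bar\rho(y)}{|x-y|^k}\,dy\,dx\le2\,C\int\bar\rho(x)\int_{\{\bar\rho(y)\le\bar\rho(x)\}}\frac{\bar\rho(y)}{|x-y|^k}\,dy\,dx\;.
\]
Let $r^2:=\theta/(e+\bar\rho(x))$. In the inner integral, the region $|x-y|<r$ contributes at most $C\,\bar\rho(x)\,r^2\le C\,\theta$. The region $r\le|x-y|<1$ contributes at most $C\,\theta\,(1+|\log r|)$ by \eqref{Morrey}, and the rest at most $\theta^2$. The sum is bounded by $C\,\theta\,|\log\theta|\,\log(e+\bar\rho(x))$. We conclude by Jensen's inequality on each $Q_i$, applied to the convex function $s\mapsto s\,\log(e+s)$.
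\end{proof}

\subsection{Matrix fields concentrated on thin sets}

For a symmetric $d\times d$ matrix $A$ with Euclidean norm $|A|$, let
\[
\Lambda(A):=\mbox{the sum of the three smallest eigenvalues of $A$}\;.
\]
This is the minimum of $\tr(PA)$ over the orthogonal projections $P$ of rank three. Hence $\Lambda$ is concave and positively homogeneous of degree one, and $|\Lambda(A)|\le2\,|A|$.

Let $\mathcal T$ be the set of bounded, compactly supported fields $T$ of symmetric matrices on $\R^d$ whose row-wise divergence is a finite measure. Given $T\in\mathcal T$, we write
\[
d\sigma:=|T|\,dx\;,\qquad A_Q:=\frac1{\sigma(Q)}\int_QT\,dx\quad\mbox{if }\sigma(Q)>0\;.
\]
We first work in a single cube.

\begin{lemma}\label{Lem:Cube}
For all $\eps,\gamma,c\in(0,1)$ there exists $\delta=\delta(d,\eps,\gamma,c)\in(0,1)$ with the following property. Let $T\in\mathcal T$, let $Q$ be a cube with $\sigma((1-\gamma)\,Q)\ge c\,\sigma(Q)>0$, and let $R_i\subset Q$ be finitely many disjoint cubes with $\sigma(R_i)>0$ and $\sum_i\ell(R_i)^k\le\delta\,\ell(Q)^k$. Then
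\[
\int_Q\Lambda(T)\,dx\le\eps\,\sigma(Q)+\frac2\delta\,\mathcal E(Q)\;,
\]
where
\[
\mathcal E(Q):=\sigma\Big(Q\setminus\bigcup_iR_i\Big)+\sum_i|A_{R_i}-A_Q|\,\sigma(R_i)+\ell(Q)\,|\dv T|(Q)\;.
\]
\end{lemma}

\begin{proof}
By concavity, $\int_Q\Lambda(T)\,dx\le\Lambda(A_Q)\,\sigma(Q)\le2\,\sigma(Q)$. So it is enough to find $\delta$ such that $\mathcal E(Q)\le\delta\,\sigma(Q)$ implies $\Lambda(A_Q)\le\eps$. Suppose that there is a sequence of counterexamples with $\delta\to0$. We omit the index of the sequence; the constants below do not depend on it. By scaling, we may assume that $Q$ is centered at the origin and that $\ell(Q)=\sigma(Q)=1$.

Since $\Lambda(A_Q)>\eps$, the $k$ largest eigenvalues $\tau_1,\dots,\tau_k$ of $A_Q$ are larger than $\eps/3$. Choose orthonormal coordinates $x=(y,y')\in\R^k\times\R^2$ in which $A_Q$ is diagonal, with $\tau_1,\dots,\tau_k$ as first entries. To a matrix field $V$ on $\R^d$ we associate the matrix field on $\R^k$ given by
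\[
(\Pi V)_{\alpha\beta}(y):=\frac1{\tau_\alpha}\int_{\R^2}V_{\alpha\beta}(y,y')\,dy'\;,\quad1\le\alpha,\beta\le k\;.
\]
Let $\zeta$ be a smooth function supported in the interior of $Q$, with $0\le\zeta\le1$, $\zeta=1$ on $(1-\gamma)\,Q$ and $|\nabla\zeta|\le C$. Derivatives with respect to $y'$ integrate to zero, so that $b:=\dv\Pi(\zeta\,T)$ is a measure of total variation at most $C$. If $\zeta_i$ is the value of $\zeta$ at the center of $R_i$, then
\[
\Pi(\zeta\,T)=w\,{\rm Id}+Z\;,\quad Z:=Y+\sum_iZ_i\;,
\]
where
\begin{gather*}
w:=\sum_i\zeta_i\int_{\R^2}|T|\,\one_{R_i}\,dy'\;,\qquad Z_i:=\zeta_i\,\Pi\big((T-A_{R_i}\,|T|)\,\one_{R_i}\big)\;,\\
Y:=\Pi\Big(\zeta\,T\,\one_{Q\setminus\bigcup_iR_i}+\sum_i\big[(\zeta-\zeta_i)\,T+\zeta_i\,(A_{R_i}-A_Q)\,|T|\big]\,\one_{R_i}\Big)\;.
\end{gather*}
All these functions are in $L^\infty$ and are supported in a fixed ball $B\subset\R^k$. Since $\ell(R_i)\le\delta^{1/k}$ and $\mathcal E(Q)\le\delta$, we have $\|Y\|_{L^1}\to0$ and
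\begin{equation}\label{wmass}
\int w\,dy=\int\zeta\,d\sigma+o(1)\ge c+o(1)\;.
\end{equation}
Each $Z_i$ has integral zero and is supported in a ball $B_i$ of radius $\sqrt d\,\ell(R_i)$ which contains the projection of $R_i$. Moreover $\sum_i\|Z_i\|_{L^1}\le C$, and $w$ vanishes outside $\bigcup_iB_i$.

Let $\Gamma$ be the fundamental solution of $\Delta$ in $\R^k$. From $\nabla w=b-\dv Z$ we get
\[
w=h-\mathcal RZ\;,\quad h:=\sum_\alpha\partial_\alpha\Gamma*b_\alpha\;,\quad\mathcal RZ:=\sum_{\alpha,\beta}\partial_\alpha\partial_\beta\Gamma*Z_{\alpha\beta}\;.
\]
The sequence $h$ is bounded in $L^q_{\rm loc}$ for some $q>1$. The operator $\mathcal R$ is the identity if $k=1$, and a Calder\'on--Zygmund operator otherwise. It is of weak type $(1,1)$, see \cite[Chapter~II]{Stein}, so that $\mathcal RY\to0$ in measure. Let $L:=\delta^{-1/(2k)}$. Since $Z_i$ has integral zero and the gradient of the kernel is $O(|y|^{-k-1})$, we have
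\[
\sum_i\int_{\R^k\setminus LB_i}|\mathcal RZ_i|\,dy\le\frac CL\to0\;,\quad\mbox{while}\quad\Big|\bigcup_iL\,B_i\Big|\le C\,L^k\,\delta\to0\;.
\]
Thus $\mathcal RZ$ and $w$ tend to zero in measure. The same is then true of $h$, and therefore $h\to0$ in $L^1_{\rm loc}$. Fix $\chi\in C_c^\infty(\R^k)$ equal to one on $B$. The functions $\partial_\alpha\partial_\beta\Gamma*\chi$ are bounded and Lipschitz continuous, so that
\[
\int w\,dy=\int\chi\,(h-\mathcal RZ)\,dy\le o(1)+C\,\|Y\|_{L^1}+C\sum_i\ell(R_i)\,\|Z_i\|_{L^1}\to0\;.
\]
This contradicts \eqref{wmass}.
\end{proof}

The next step is to cover most of $\sigma$ by cubes for which $\mathcal E(Q)$ is small. We select them by a stopping time argument. To keep $\sigma$ away from their boundaries, we translate the dyadic grid at random, a device familiar from \cite{NTV}.

\begin{proposition}\label{Prop:Rank}
For all $\eps_0\in(0,1)$ and $C_0\ge1$, there exists $\delta_0=\delta_0(d,\eps_0,C_0)>0$ such that, if $T\in\mathcal T$ and a Borel set $K$ satisfy
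\[
|\dv T|(\R^d)\le C_0\,\|T\|_{L^1}\;,\quad\Hk(K)\le\delta_0\;,\quad\int_{\R^d\setminus K}|T|\,dx\le\delta_0\,\|T\|_{L^1}\;,
\]
then $\int_{\R^d}\Lambda(T)\,dx\le\eps_0\,\|T\|_{L^1}$.
\end{proposition}

\begin{proof}
We may assume that $\sigma$ is a probability measure. Let $\eps:=\eps_0/(12\,d+9)$, and let $\delta$ be given by Lemma~\ref{Lem:Cube} with $\gamma=\eps$ and $c=(\eps/(2\sqrt d))^k$. Fix an integer $J\ge(\eps\,\delta)^{-2}$ and set
\[
L:=\bigg(\frac{2\sqrt d\,C_0}{(\eps\,\delta)^2}\bigg)^k\,,\qquad\delta_0:=\frac{\eps\,\delta}{1+2^k\,L^{2J}}\;,\qquad\gamma_j:=\begin{cases}\eps&\mbox{if $j$ is odd}\,,\\\eps\,\delta&\mbox{if $j$ is even}\,.\end{cases}
\]

\smallskip\noindent\emph{Step 1: generations of cubes.} Consider the dyadic grid translated by $\omega\in[0,1)^d$. For $1\le j\le2\,J$, let $\mathcal G_j$ be the family of the maximal cubes $Q$ of this grid such that
\begin{align}
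&\sigma\big((1-\gamma_j)\,Q\big)\ge(\gamma_j/2)^k\,L^j\,\ell(Q)^k\;,\label{low}\\
&\sigma(Q')\le d^{k/2}\,L^j\,\ell(Q')^k\quad\mbox{for every cube $Q'\supseteq Q$ of the grid}\;,\label{up}
\end{align}
and let $U_j$ be their union. By \eqref{low} and the choice of $L$, every $Q\in\mathcal G_j$ satisfies
\begin{equation}\label{size}
\ell(Q)\le\frac{\eps\,\delta}{C_0}\quad\mbox{and}\quad\sigma(Q)\ge\frac1\delta\,d^{k/2}\,L^{j-1}\,\ell(Q)^k\;.
\end{equation}
The family $\mathcal G_j$ is finite, because $T$ is bounded with compact support and $k<d$. By \eqref{up} and \eqref{size}, a cube of $\mathcal G_j$ cannot contain a cube of $\mathcal G_i$ with $i<j$. The cubes of $\mathcal G_j$ are therefore atoms of the finite algebra of sets generated by $\mathcal G_1\cup\dots\cup\mathcal G_j$. Let $A_j$ be the conditional expectation of $T/|T|$ on this algebra, with respect to $\sigma$. Then $A_j=A_Q$ on each $Q\in\mathcal G_j$. By orthogonality, $\sum_j\|A_{j+1}-A_j\|_{L^2(\sigma)}^2\le1$. Hence, for every $\omega$,
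\begin{equation}\label{mart}
\frac1J\sum_{j\ {\rm odd}}\|A_{j+1}-A_j\|_{L^1(\sigma)}\le\frac1{\sqrt J}\le\eps\,\delta\;.
\end{equation}

\smallskip\noindent\emph{Step 2: each generation carries most of $\sigma$.} Define
\[
s_j(x):=\max\big\{r\ge0\,:\,\sigma(B(x,r))\ge L^j\,r^k\big\}\;.
\]
This function is upper semicontinuous, bounded by $L^{-1/k}$, and independent of $\omega$. A ball of radius $r$ which meets $\{s_j=0\}$ has $\sigma$-measure at most $L^j\,(2\,r)^k$. Covering $K$ by balls, we get
\[
\sigma(\{s_j=0\})\le\delta_0+2^k\,L^j\,\delta_0\le\eps\,\delta\;.
\]
If $s_j(x)>0$, let $\ell$ be the integer power of $2$ such that $\gamma_j\,\ell/2<s_j(x)\le\gamma_j\,\ell$, and let $Q_x$ be the cube of the grid with side $\ell$ which contains $x$. Every $Q'\supseteq Q_x$ lies in the ball of center $x$ and radius $\sqrt d\,\ell(Q')>s_j(x)$, so that $Q_x$ satisfies \eqref{up}. If $x\in(1-3\,\gamma_j)\,Q_x$, then $B(x,s_j(x))\subset(1-\gamma_j)\,Q_x$, so that $Q_x$ also satisfies \eqref{low}, and $x\in U_j$. Since $\ell\le1$, the set of $\omega$ for which $x\notin(1-3\,\gamma_j)\,Q_x$ has measure at most $3\,d\,\gamma_j$. Let $\beta_j(\omega)$ be the $\sigma$-measure of the set of such points $x$. By Fubini's theorem,
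\begin{equation}\label{cover}
\sigma(\R^d\setminus U_j)\le\eps\,\delta+\beta_j(\omega)\;,\qquad\int_{[0,1)^d}\beta_j(\omega)\,d\omega\le3\,d\,\gamma_j\;.
\end{equation}

\smallskip\noindent\emph{Step 3: summation.} Let $j$ be odd, let $Q\in\mathcal G_j$, and let $R_i$ be the cubes of $\mathcal G_{j+1}$ which meet $Q$. They are contained in $Q$. By \eqref{low} and \eqref{up} we have $\sigma((1-\eps)\,Q)\ge c\,\sigma(Q)$, and by \eqref{size} and \eqref{up},
\[
\sum_i\ell(R_i)^k\le\frac{\delta\,\sigma(Q)}{d^{k/2}\,L^j}\le\delta\,\ell(Q)^k\;.
\]
Lemma~\ref{Lem:Cube} applies. We sum over $Q\in\mathcal G_j$ and use the first inequality of \eqref{size} to obtain
\[
\int_{\R^d}\Lambda(T)\,dx\le2\,\sigma(\R^d\setminus U_j)+\eps+\frac2\delta\,\Big(\sigma(\R^d\setminus U_{j+1})+\|A_{j+1}-A_j\|_{L^1(\sigma)}+\eps\,\delta\Big)\;.
\]
Insert \eqref{cover}, then average over odd $j$ and over $\omega$. By \eqref{mart}, the right hand side is replaced by at most $2\,(3\,d+1)\,\eps+\eps+2\,(3\,d+3)\,\eps=\eps_0$.
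\end{proof}

\subsection{Solutions of small mass}

Let $a\ge1$ and $t\ge1$, and let $g:[0,\infty)\to[0,\infty)$ be a continuous function such that $g\le a$ on $[0,t]$. Consider a solution of $\Delta u+g(u)=0$ and set
\[
m:=\int_\Omega g(u)\,dx\;,\qquad m_t:=\int_{\{u\le t\}}g(u)\,dx\;.
\]

\begin{theorem}\label{Thm:Est}
The estimate $\|u\|_{C^1(\overline\Omega)}\le C\,m_t^{1/(2d)}\le1$ holds, with $C=C(\Omega,a)$, in each of the following two situations.
\begin{enumerate}
\item[(i)] For some $\eta\in(0,1/6)$,
\[
\int_t^sg(r)\,dr\le\eta\,s\,g(s)\quad\mbox{and}\quad g(s)\le a\,e^{as}\quad\mbox{for all }s\ge t\;,
\]
and $m\le m_0$, where $m_0>0$ depends only on $\Omega$, $a$ and $\eta$.
\item[(ii)] The domain is star-shaped, for some $c>0$,
\[
2^*\int_t^sg(r)\,dr\le(s-c)\,g(s)\quad\mbox{for all }s\ge t\;,
\]
and $m_t\le m_0$, where $m_0>0$ depends only on $\Omega$, $a$ and $c$.
\end{enumerate}
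\end{theorem}

\begin{proof}
Write $u=z+v$, where the nonnegative functions $z,v\in H^1_0(\Omega)$ solve
\[
-\Delta z=g(u)\,\one_{\{u\le t\}}\;,\qquad-\Delta v=\rho:=g(u)\,\one_{\{u>t\}}\;.
\]
The first right hand side is bounded by $a$ and has integral $m_t$. By the $W^{2,2d}$ estimate, $\|z\|_{C^1(\overline\Omega)}\le C\,m_t^{1/(2d)}$, which is as small as we wish if $m_0$ is small. It remains to prove that $\rho=0$. Suppose not, so that
\[
E:=\int_\Omega|\nabla v|^2\,dx=\int_\Omega\rho\,v\,dx>0\;.
\]
The function $G:=\int_t^{\max\{u,t\}}g(r)\,dr$ is Lipschitz continuous, vanishes near $\partial\Omega$, and satisfies $\nabla G=\rho\,\nabla u$ almost everywhere. Define
\[
T:=\Big(\frac12\,|\nabla v|^2-G\Big)\,{\rm Id}-\nabla v\otimes\nabla v\quad\mbox{in }\Omega\;,
\]
and $T:=0$ elsewhere. We have $\dv T=\rho\,\nabla v-\rho\,\nabla u=-\rho\,\nabla z$ in $\Omega$, and $T\,\nu=-\frac12\,|\nabla v|^2\,\nu$ on $\partial\Omega$. Hence, for every vector field $X\in C^1(\overline\Omega)$,
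\begin{equation}\label{Poh}
\int_\Omega T:DX\,dx+\frac12\int_{\partial\Omega}|\nabla v|^2\,X\cdot\nu\,dS=\int_\Omega\rho\,X\cdot\nabla z\,dx\;.
\end{equation}

In case (i), take $m_0$ so small that $\|z\|_{C^1(\overline\Omega)}\le\eps_1$, where $\eps_1\in(0,1/2]$ is such that $\eta_1:=\eta/(1-\eps_1)<1/6$. On $\{u>t\}$ we then have $v\ge(1-\eps_1)\,u\ge1/2$. Therefore
\begin{equation}\label{pointwise}
0\le G\le\eta_1\,\rho\,v\;,\quad\rho\le2\,\rho\,v\;,\quad\rho\,\log(e+\rho)\le C(a)\,\rho\,v\quad\mbox{in }\Omega\;.
\end{equation}
The eigenvalues of $T$ are $-\frac12\,|\nabla v|^2-G$, once, and $\frac12\,|\nabla v|^2-G$, $d-1$ times. It follows that
\[
\frac12\,|\nabla v|^2\le|T|\le C\,\big(|\nabla v|^2+\rho\,v\big)\;,\qquad\frac E2\le\|T\|_{L^1}\le C_1\,E
\]
for some $C_1=C_1(d)\ge1$, and that
\begin{equation}\label{lower}
\int_{\R^d}\Lambda(T)\,dx=\int_\Omega\Big(\frac12\,|\nabla v|^2-3\,G\Big)\,dx\ge\Big(\frac12-3\,\eta_1\Big)\,E\;.
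\end{equation}
Using \eqref{Poh} with a fixed field $X$ such that $X\cdot\nu\ge1$ on $\partial\Omega$, we find $\int_{\partial\Omega}|\nabla v|^2\,dS\le C\,E$. Using it with an arbitrary $X$, we then see that $T\in\mathcal T$ and $|\dv T|(\R^d)\le C_0\,\|T\|_{L^1}$, where $C_0$ depends only on $\Omega$.

Let $\delta_0$ be given by Proposition~\ref{Prop:Rank} for this $C_0$ and for $\eps_0:=(\frac12-3\,\eta_1)/(2\,C_1)$. If $m\le\theta^2$, then Lemma~\ref{Lem:Conc} and \eqref{pointwise} provide a set $K$ such that
\[
\Hk(K)\le C\,\theta\;,\qquad\int_{\R^d\setminus K}|T|\,dx\le C\,\theta\,|\log\theta|\,\|T\|_{L^1}\;,
\]
with $C=C(\Omega,a)$. We fix $\theta$ so small that $C\,\theta$ and $C\,\theta\,|\log\theta|$ are at most $\delta_0$, and require $m_0\le\theta^2$. Proposition~\ref{Prop:Rank} then contradicts \eqref{lower}.

In case (ii), we may assume that $x\cdot\nu\ge0$ on $\partial\Omega$. Since $2^*\,G\le(u-c)\,\rho$, we have
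\[
\int_\Omega\tr T\,dx=\frac{d-2}2\int_\Omega(\rho\,v-2^*\,G)\,dx\ge\frac{d-2}2\int_\Omega\rho\,(c-z)\,dx\;.
\]
Thus \eqref{Poh} with $X=x$ gives $\int_\Omega\rho\,\big[\frac{d-2}2\,(c-z)-x\cdot\nabla z\big]\,dx\le0$. If $m_0$ is small, the bracket is positive, which is again a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The multiplicative case}\label{Sec:Mult}

In this section we assume that
\begin{equation}\label{fM}
\mbox{\emph{$f$ is positive and locally Lipschitz continuous on $[0,\infty)$}}
\end{equation}
and we take $F(u):=\int_0^uf(s)\,ds$. No monotonicity is needed. For small positive $\lambda$ and $\kappa$, the maps
\[
u\mapsto\lambda\,(-\Delta)^{-1}f(u)\quad\mbox{and}\quad u\mapsto\frac{\kappa\,(-\Delta)^{-1}f(u)}{\int_\Omega f(u)\,dx}
\]
are contractions of $\{u\in C(\overline\Omega):0\le u\le1\}$ into itself. Each of the problems \eqref{ML} and \eqref{MN} then has exactly one solution with $u\le1$, which we call the \emph{small solution}.

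\subsection{The local bifurcation problem}\label{Sec:ML}

In a general domain, \eqref{ML} may have other solutions for arbitrarily small $\lambda$. The first part of the next result bounds their mass from below. The second part improves \cite[Theorem~3]{DS} for positive nonlinearities.

\begin{theorem}\label{Thm:ML}
Assume that \eqref{fM} holds.
\begin{enumerate}
\item[(i)] Let $f$ satisfy \eqref{H} and let $\alpha:=\limsup_{u\to\infty}u^{-1}\log f(u)$. There exists $m_0>0$, depending only on $\Omega$ and on the first upper limit in \eqref{H}, with the following property. For every $N>0$ with $\alpha\,N<1$ there is $\lambda_0>0$ such that, for $\lambda\in(0,\lambda_0)$, the small solution is the only solution of \eqref{ML} with $\lambda\int_\Omega f(u)\,dx\le N\,m_0$.
\item[(ii)] If $\Omega$ is star-shaped and $\Sigma(f)>0$, there is $\lambda_0>0$ such that \eqref{ML} has exactly one solution for every $\lambda\in(0,\lambda_0)$.
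\end{enumerate}
\end{theorem}

\begin{proof}
(i) Choose $\eta<1/6$ larger than the first upper limit in \eqref{H}, and $t\ge1$ such that $F(s)\le\eta\,s\,f(s)$ for $s\ge N\,t$. The function $u/N$ solves the equation with nonlinearity $g(s):=\lambda\,f(N\,s)/N$. For small $\lambda$, this function satisfies the assumptions of Theorem~\ref{Thm:Est}\,(i) with $a=1$. If $\lambda\int_\Omega f(u)\,dx\le N\,m_0$, we get $u\le N$. The equation then gives $u\le C\,\lambda\,\max_{[0,N]}f\le1$ for small $\lambda$.

(ii) Choose $c\in(0,\Sigma(f))$ and $t\ge1$ such that $2^*\,F(s)\le(s-c)\,f(s)$ for $s\ge t$. With $g:=\lambda\,f$ we have $m_t\le\lambda\,|\Omega|\,\max_{[0,t]}f$, so that Theorem~\ref{Thm:Est}\,(ii) gives $u\le1$ for small $\lambda$.
\end{proof}

\noindent{\bf Examples.} Let $p_*:=(d+2)/(d-2)$.
\begin{enumerate}
\item\emph{Exponential and power law cases:} if $f(u)=e^u$, then in any domain the mass of the solutions other than the small one stays away from zero as $\lambda\to0_+$. If $f(u)=(1+u)^p$ with $p>5$, then $\alpha=0$ and this mass tends to infinity.
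\item\emph{Logarithmically supercritical case:} the function $f(u)=(1+u)^{p_*}\,(\log(e+u))^b$, $b>0$, does not satisfy \eqref{Sc}, but $\Sigma(f)=+\infty$.
\item\emph{Critical case:} if $f(u)=1+(u-c)_+^{p_*}$ with $c\ge0$, then $\Sigma(f)=c$. Part (ii) applies for every $c>0$. Its conclusion is false for $c=0$. In that case $w:=\lambda^{(d-2)/4}\,u$ solves $-\Delta w=w^{p_*}+h$ with $h=\lambda^{(d+2)/4}$. By a theorem of G.~Tarantello \cite{T}, this equation has two nonnegative solutions in $H^1_0(\Omega)$ whenever $h\ge0$ is non-zero and small in $H^{-1}(\Omega)$. They are bounded by \cite{BK}.
\end{enumerate}

\subsection{The non-local bifurcation problem}

We come to the main result, to be compared with \cite[Corollary~5]{DS}.

\begin{theorem}\label{Thm:MN}
Let $\Omega$ be any bounded $C^2$ domain in $\R^d$, $d\ge3$, and let $f$ satisfy \eqref{fM} and \eqref{H}. Then there exists $\kappa_0>0$ such that \eqref{MN} has exactly one solution for every $\kappa\in(0,\kappa_0)$. If $\Omega$ is star-shaped, \eqref{H} can be replaced by $\Sigma(f)>0$.
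\end{theorem}

\begin{proof}
Under either assumption, $u\,f(u)\ge2\,F(u)$ for large $u$. Hence $F$ grows at least quadratically, $f$ tends to infinity, and $\beta:=\inf f>0$. A solution of \eqref{MN} solves \eqref{ML} with some $\lambda\le\kappa/(\beta\,|\Omega|)$, and its mass is $\kappa$. By Theorem~\ref{Thm:ML}, it satisfies $u\le1$ if $\kappa$ is small. It is therefore the small solution of \eqref{MN}.
\end{proof}

\subsection{Optimality of the growth conditions}

For $2\le n<d$, consider the smooth solid torus
\[
\Omega_n:=\big\{(y,y')\in\R^{d-n+1}\times\R^{n-1}\,:\,(|y|-2)^2+|y'|^2<1\big\}\;.
\]

\begin{theorem}\label{Thm:Opt}
In each of the following cases, \eqref{MN} has at least two solutions for a sequence of positive values of $\kappa$ tending to zero.
\begin{enumerate}
\item[(a)] $d\ge3$, $\Omega$ is the unit ball and $f(u)=1+u^{p_*}$.
\item[(b)] $d\ge3$, $\Omega=\Omega_2$, and $f$ is a positive $C^1$ function such that $f'(u)/f(u)\to\infty$ and $u^{-2}\log f(u)\to0$ as $u\to\infty$.
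\item[(c)] $d\ge4$, $\Omega=\Omega_3$ and $f(u)=1+u^{17/4}+u^5$.
\end{enumerate}
\end{theorem}

In case (a) with $d=3$ and in case (c), $f$ has polynomial growth and $F(u)/(u\,f(u))\to1/6$. In case (b), this ratio tends to zero and $u^{-1}\log f(u)$ can tend to infinity as slowly as we wish. So neither half of \eqref{H} can be relaxed. In (b) and (c), $f$ satisfies \eqref{Sc}, so that star-shapedness cannot simply be deleted from \cite[Corollary~5]{DS}.

\begin{proof}
It is enough to find solutions with $\max u>1$ and arbitrarily small mass.

\smallskip\noindent\emph{Case} (a). By the last example of Section~\ref{Sec:ML}, \eqref{ML} has a solution with $\max u>1$ for every small $\lambda$. Let $\kappa$ be its mass. By the Cauchy--Schwarz inequality and Poho\v{z}aev's identity,
\[
\frac{\kappa^2}{|\partial\Omega|}\le\int_{\partial\Omega}|\nabla u|^2\,dS=\lambda\int_\Omega\big[2\,d\,F(u)-(d-2)\,u\,f(u)\big]\,dx=(d+2)\,\lambda\int_\Omega u\,dx\le C\,\lambda\,\kappa\;.
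\]
Hence $\kappa\le C\,\lambda$.

\smallskip In the other two cases we use the classical reduction to functions of $(r,y')$, with $r=|y|$. These are functions on the unit ball $D\subset\R^n$ centered at $(2,0)$. We equip $D$ with the measure $d\omega:=r^{d-n}\,dr\,dy'$ and $H^1_0(D)$ with the norm $\|u\|^2:=\int_D|\nabla u|^2\,d\omega$. Extend $f$ by $f(0)$ on $(-\infty,0)$ and consider, for large $E$, the problem
\begin{equation}\label{Max}
\sup\Big\{\int_DF(u)\,d\omega\,:\,\|u\|^2\le E\Big\}\;.
\end{equation}
Since $F$ is increasing, maximizing sequences can be taken nonnegative, and a maximizer $u$ is nonnegative with $\|u\|^2=E$. It solves \eqref{ML} in $\Omega_n$ with $\lambda=E/\int_Du\,f(u)\,d\omega$, and its mass is
\begin{equation}\label{kappa}
\kappa=|\mathbb S^{d-n}|\,E\;\frac{\int_Df(u)\,d\omega}{\int_Du\,f(u)\,d\omega}\;.
\end{equation}
We shall prove that a bounded maximizer exists and that $\kappa\to0$ as $E\to\infty$. Then $\max u\to\infty$ by \eqref{kappa}.

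\smallskip\noindent\emph{Case} (b). Here $n=2$. By Trudinger's inequality \cite{Tr}, $e^{c\,u^2}$ is bounded in $L^1(D)$ on the set $\|u\|^2\le E$, for some $c>0$ depending on $E$. Hence $F(u)$ and $f(u)$ are bounded in every $L^q(D)$, $q<\infty$, on this set. It follows that \eqref{Max} has a maximizer $u$, and that $u$ is bounded.

Fix $N\ge1$. If $\varrho$ denotes the distance to the center of $D$ and $\tau\in(0,1)$, the function $\phi:=N\,E\,\min\{1,\log\varrho/\log\tau\}$ satisfies $\|\phi\|^2\le C_2\,N^2E^2/|\log\tau|$. It is admissible for $\tau:=\exp(-C_2\,N^2E)$. Since $f'\ge f$ for large arguments, we have $F\le C\,f$ on $[0,\infty)$ and, for large~$E$,
\[
C\int_Df(u)\,d\omega\ge\int_DF(\phi)\,d\omega\ge\pi\,\tau^2\,F(N\,E)\ge\pi\,e^{-2\,C_2\,N^2E}\,f(N\,E-1)\;.
\]
As $f'/f\to\infty$, the last expression divided by $f(N\,E/2)=\max_{[0,NE/2]}f$ tends to infinity with $E$. So, for large $E$, the set $\{u>N\,E/2\}$ carries at least one half of $\int_Df(u)\,d\omega$, and \eqref{kappa} gives $\kappa\le4\,|\mathbb S^{d-2}|/N$. Since $N$ is arbitrary, $\kappa\to0$.

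\smallskip\noindent\emph{Case} (c). Here $n=3$. Let $j:=d-3\ge1$ and $h:=r-1\in(0,2)$. Let $\mathsf S$ be the best constant in the inequality $\int\phi^6\le\mathsf S\,(\int|\nabla\phi|^2)^3$ on $\R^3$. R.~Benguria, R.~Frank and M.~Loss \cite{BFL} proved that, with the same constant,
\[
\int\phi^6\,dr\,dy'\le\mathsf S\,\bigg(\int\Big(|\nabla\phi|^2-\frac{\phi^2}{4\,h^2}\Big)\,dr\,dy'\bigg)^3
\]
for all $\phi\in H^1_0(\{h>0\})$. Let $w\ge0$ with $\|w\|=1$, and take $\phi:=r^{j/2}\,w$. Since $j\,(j-2)\ge-1$ and $h\le2\,r/3$, an integration by parts gives
\[
1=\int_D\Big(|\nabla\phi|^2+\frac{j\,(j-2)}{4\,r^2}\,\phi^2\Big)\,dr\,dy'\ge\int_D\Big(|\nabla\phi|^2-\frac{\phi^2}{4\,h^2}\Big)\,dr\,dy'+\frac18\int_D\frac{w^2}{h^2}\,d\omega\;.
\]
As $r^{2j}\ge1+h$, we deduce that $\int_D(1+h)\,w^6\,d\omega\le\mathsf S\,\big(1-\frac18\int_Dh^{-2}\,w^2\,d\omega\big)$. Writing $w^{14/3}=(h^{-2}\,w^2)^{1/3}\,(h\,w^6)^{2/3}$, we obtain
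\[
\xi(w):=\mathsf S-\int_Dw^6\,d\omega\ge c\int_Dw^{14/3}\,d\omega\;,
\]
and then, by H\"older's inequality,
\begin{equation}\label{deficit}
\int_Dw^{21/4}\,d\omega\le C\,\xi(w)^{9/16}\;,\qquad\int_Dw^5\,d\omega\le C\,\xi(w)^{3/4}\;.
\end{equation}

With $u=\sqrt E\,w$, Problem \eqref{Max} amounts to finding the supremum $\mathcal J_*$ of
\[
\mathcal J(w):=\int_D\Big(w^6+\frac87\,E^{-3/8}\,w^{21/4}+6\,E^{-5/2}\,w\Big)\,d\omega
\]
over $w\ge0$, $\|w\|\le1$. The last term contributes at most $C_3\,E^{-5/2}$. To show that $\mathcal J_*$ is achieved, we follow the method of \cite{BN}. Let $U(x):=(1+|x|^2)^{-1/2}$, which is optimal for $\mathsf S$, and let $x_\delta:=(1+\sqrt\delta,0)$ for small $\delta>0$. The function
\[
\psi(x):=\delta^{-1/2}\,\Big(U\Big(\frac{x-x_\delta}\delta\Big)-\sqrt{\frac\delta{1+\delta}}\;\Big)_+
\]
vanishes outside $B(x_\delta,\sqrt\delta)\subset D$, and $1\le r^j\le1+C\sqrt\delta$ on this ball. Since $U\in L^5(\R^3)$, we find
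\[
\|\psi\|^2\le(1+C\sqrt\delta)\int_{\R^3}|\nabla U|^2\,dx\;,\quad\int_D\psi^6\,d\omega\ge\int_{\R^3}U^6\,dx-C\sqrt\delta\;,\quad\int_D\psi^{21/4}\,d\omega\ge c\,\delta^{3/8}\;.
\]
Hence $\mathcal J_*\ge\mathsf S-C\,\delta^{1/2}+c\,E^{-3/8}\,\delta^{3/8}$. Taking for $\delta$ a small multiple of $E^{-3}$, we get, for large~$E$,
\begin{equation}\label{gap}
\mathcal J_*\ge\mathsf S+c\,E^{-3/2}>\mathsf S+C_3\,E^{-5/2}\;.
\end{equation}
Let $w$ be the weak and almost everywhere limit of a maximizing sequence, and let $\tau:=\|w\|^2$. The Brezis--Lieb lemma \cite{BL} and the compactness of the lower order terms give $\mathcal J_*\le\mathcal J(w)+\mathsf S\,(1-\tau)^3$. By the homogeneity of each term, $\mathcal J(w)\le\tau\,\mathcal J_*+(\sqrt\tau-\tau)\,C_3\,E^{-5/2}$. Thus
\[
(1-\tau)\,\big(\mathcal J_*-\mathsf S-C_3\,E^{-5/2}\big)\le0\;.
\]
By \eqref{gap}, $\tau=1$ and $w$ is a maximizer. It is bounded by \cite{BK}, since it solves an equation with critical growth in the three-dimensional domain $D$.

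Finally, \eqref{gap} and \eqref{deficit} yield $\xi(w)\le\frac87\,E^{-3/8}\int_Dw^{21/4}\,d\omega\le C\,E^{-3/8}\,\xi(w)^{9/16}$. Hence $\xi(w)\le C\,E^{-6/7}$, so that $\int_Dw^5\,d\omega\le C\,E^{-9/14}$ and $\int_Dw^6\,d\omega\ge\mathsf S/2$ for large $E$. Since $u^5\le f(u)\le2\,(1+u^5)$, we conclude from \eqref{kappa} that
\[
\kappa\le C\,E\;\frac{1+E^{5/2}\,E^{-9/14}}{E^3}\le C\,E^{-1/7}\;.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The additive case}\label{Sec:Add}

We now assume that, for some $\bar\mu\in[-\infty,\infty)$,
\begin{equation}\label{fA}
f\in C^1(\bar\mu,\infty)\ \mbox{\emph{is strictly increasing and}}\ \lim_{\mu\to\bar\mu}f(\mu)=\lim_{\mu\to\bar\mu}f'(\mu)=0\;,
\end{equation}
and we consider $\mu>\bar\mu$. The conditions \eqref{H} and $\Sigma(f)>\bar\mu$ both force $f$ to tend to infinity. They depend neither on the choice of the primitive nor on a translation of the variable. In the proofs we can therefore assume that $\bar\mu<0$ and $F(0)=0$. Two observations will be used for both problems.

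First, Theorem~\ref{Thm:Est} applies to
\begin{equation}\label{gmu}
g(s):=f(s+\mu)\;,\qquad t:=t_0-\mu\;,
\end{equation}
with constants which do not depend on $\mu\in(\bar\mu,\mu_*]$, for suitable $\mu_*\in(\bar\mu,0)$ and $t_0\ge1$. Indeed, $g\le f(t_0)$ on $[0,t]$ and $g\le f$. Under \eqref{H}, there are $\eta<1/6$ and $t_0$ such that, for $s\ge t$,
\[
\int_t^sg(r)\,dr\le F(s+\mu)\le\eta\,(s+\mu)\,g(s)\le\eta\,s\,g(s)\;.
\]
If $\Sigma(f)>\bar\mu$, choose $\mu_*$ and $c>0$ with $\mu_*+c<\Sigma(f)$. For $t_0$ large and $s\ge t$, we get
\begin{equation}\label{shift}
2^*\int_t^sg(r)\,dr\le2^*\,F(s+\mu)\le(s+\mu-\mu_*-c)\,g(s)\le(s-c)\,g(s)\;.
\end{equation}

Second, a \emph{comparison principle} holds near $\bar\mu$. Let $\lambda_1$ be the first Dirichlet eigenvalue of $\Omega$, and let $\hat\mu>\bar\mu$ be such that $f'\le\lambda_1/2$ on $(\bar\mu,\hat\mu]$. Let $u_1$ and $u_2$ solve \eqref{AL} with parameters $\mu_1\le\mu_2$, and assume that $w_i:=u_i+\mu_i\le\hat\mu$ for $i=1,2$. Then $(w_1-w_2)_+\in H^1_0(\Omega)$ and
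\[
\int_\Omega|\nabla(w_1-w_2)_+|^2\,dx\le\frac{\lambda_1}2\int_\Omega(w_1-w_2)_+^2\,dx\;,
\]
so that $w_1\le w_2$.

\subsection{The local bifurcation problem}

Besides \eqref{Sc}, the additive results of \cite{DS} require an inequality which relates $f$ to the Poincar\'e constant of $\Omega$. For \eqref{AL}, this inequality can be dropped when $\bar\mu=-\infty$.

\begin{theorem}\label{Thm:AL}
Assume that $\Omega$ is star-shaped, that \eqref{fA} holds with $\bar\mu=-\infty$, and that $\Sigma(f)>-\infty$. Then there exists $\mu_0\in\R$ such that \eqref{AL} has at most one solution for every $\mu<\mu_0$.
\end{theorem}

\begin{proof}
With the notation \eqref{gmu}, Poho\v{z}aev's identity gives
\[
\int_\Omega u\,g(u)\,dx\le2^*\int_\Omega\big(F(u+\mu)-F(\mu)\big)\,dx\;.
\]
On $\{u>t\}$ we have $2^*\,F(u+\mu)\le u\,g(u)$ by \eqref{shift}. Therefore
\[
\int_{\{u\le t\}}u\,g(u)\,dx\le2^*\,|\Omega|\,\big(F(t_0)-F(\mu)\big)\;,
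\]
and the right hand side is $o(|\mu|)$ as $\mu\to-\infty$, because $f(\mu)\to0$. Distinguishing whether $u\le|\mu|/2$ or not, we obtain $m_t\le|\Omega|\,f(\mu/2)+o(1)$, uniformly over all solutions. By Theorem~\ref{Thm:Est}\,(ii), all solutions satisfy $u\le1$ if $-\mu$ is large. The comparison principle concludes the proof.
\end{proof}

\subsection{The non-local bifurcation problem}

When the mass is prescribed, the condition on the Poincar\'e constant can be dropped for every $\bar\mu$. Under \eqref{H}, the star-shapedness assumed in \cite[Theorem~9]{DS} can be dropped as well.

\begin{theorem}\label{Thm:AN}
Let $\Omega$ be any bounded $C^2$ domain in $\R^d$, $d\ge3$, and let $f$ satisfy \eqref{fA} and \eqref{H}. Then there exists $M_0>0$ such that \eqref{AN} has at most one solution $(u,\mu)$ for every $M\in(0,M_0)$. If $\Omega$ is star-shaped, \eqref{H} can be replaced by $\Sigma(f)>\bar\mu$.
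\end{theorem}

\begin{proof}
Every solution satisfies $f(\mu)\,|\Omega|\le M$, so that $\mu\to\bar\mu$ uniformly as $M\to0_+$. For small $M$, Theorem~\ref{Thm:Est} applied to \eqref{gmu} gives $u\le C\,M^{1/(2d)}$, and hence $u+\mu\le\hat\mu$. If $(u_1,\mu_1)$ and $(u_2,\mu_2)$ are two solutions with $\mu_1\le\mu_2$, then $u_1+\mu_1\le u_2+\mu_2$ by comparison. The masses are equal and $f$ is strictly increasing, so that equality holds in $\overline\Omega$. The boundary condition gives $\mu_1=\mu_2$, and then $u_1=u_2$.
\end{proof}

\noindent{\bf Examples.}
\begin{enumerate}
\item\emph{Exponential case:} for $f(u)=e^u$, Problems \eqref{AN} and \eqref{MN} are the same, and uniqueness for small mass holds in every domain.
\item\emph{Power law case:} for $f(u)=u^p$ and $\bar\mu=0$, Theorem~\ref{Thm:AN} applies in every domain if $p>5$, which is the whole supercritical range when $d=3$. If $p=p_*$, then $\Sigma(f)=\bar\mu$ and uniqueness fails in the unit ball. Indeed, the functions
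\[
u+\mu=\bigg(\frac{\sqrt{d\,(d-2)}\;\delta}{\delta^2+|x|^2}\bigg)^{(d-2)/2}\,,\quad\delta>0\;,
\]
provide solutions whose mass tends to zero both as $\delta\to0_+$ and as $\delta\to\infty$.
\item\emph{Fermi--Dirac case:} the function $f(u)=\int_0^\infty s^b\,(1+e^{s-u})^{-1}\,ds$, $b>-1$, satisfies \eqref{fA} with $\bar\mu=-\infty$, and $F(u)/(u\,f(u))\to1/(b+2)$. Theorem~\ref{Thm:AN} applies in every domain if $b>4$.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}

For nonlinearities satisfying \eqref{H}, the shape of the domain can create additional solutions of the local problems, but none of small mass. The two ends of the range \eqref{H} correspond to the critical growths of dimensions three and two, and the counterexamples of Theorem~\ref{Thm:Opt} are obtained by reduction to these dimensions. This is why the range does not depend on $d$.

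Some questions are left open. Condition \eqref{H} is optimal as a growth condition, but this does not decide every individual nonlinearity outside of it. In particular, we do not know whether uniqueness for small mass holds in all domains for $f(u)=(1+u)^p$ with $d\ge4$ and $p_*<p\le5$. For \eqref{AL} with finite $\bar\mu$, we have added nothing to \cite{DS}. Finally, Lemma~\ref{Lem:Cube} is proved by contradiction, so that we have no explicit values of $\kappa_0$ and $M_0$ in general domains.

\begin{thebibliography}{99}

\bibitem{Allard} W.~K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. 44 (1986), 1--28.

\bibitem{ADHR} A.~Arroyo-Rabasa, G.~De~Philippis, J.~Hirsch and F.~Rindler, \emph{Dimensional estimates and rectifiability for measures satisfying linear PDE constraints}, Geom. Funct. Anal. 29 (2019), 639--658.

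\bibitem{ANV} A.~Arroyo-Rabasa, F.~Nobili and I.~Y. Violo, \emph{Divergence-free concentrations come from vanishing sequences}, arXiv:2609.24767.

\bibitem{BFL} R.~D. Benguria, R.~L. Frank and M.~Loss, \emph{The sharp constant in the Hardy--Sobolev--Maz'ya inequality in the three dimensional upper half-space}, Math. Res. Lett. 15 (2008), 613--622.

\bibitem{BK} H.~Brezis and T.~Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.

\bibitem{BL} H.~Brezis and E.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{BM} H.~Brezis and F.~Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{BN} H.~Brezis and L.~Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.

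\bibitem{DaLio} F.~Da~Lio, \emph{Partial regularity for stationary solutions to Liouville-type equation in dimension 3}, Comm. Partial Differential Equations 33 (2008), 1890--1910.

\bibitem{DGPR} G.~De~Philippis, L.~Gennaioli, A.~Pigati and F.~Rindler, \emph{Scale-invariant bounds on thin sets for measures satisfying a first-order PDE and the anisotropic Michael--Simon inequality}, arXiv:2609.34573.

\bibitem{DR} G.~De~Philippis and F.~Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. 184 (2016), 1017--1039.

\bibitem{DS} J.~Dolbeault and R.~Sta\'nczy, \emph{Non-existence and uniqueness results for supercritical semilinear elliptic equations}, Ann. Henri Poincar\'e 10 (2010), 1311--1333; arXiv:0901.0224.

\bibitem{FT} B.~Firester and R.~Tsiamis, \emph{The anisotropic Michael--Simon inequality}, arXiv:2608.31164.

\bibitem{FWWW} H.~Fu, K.~Wang, W.~Wang and K.~Wu, \emph{Small-energy regularity for stationary weak solutions of the Liouville equation}, arXiv:2609.26026.

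\bibitem{GW} M.~Gr\"uter and K.-O. Widman, \emph{The Green function for uniformly elliptic equations}, Manuscripta Math. 37 (1982), 303--342.

\bibitem{MM} J.~McGough and J.~Mortensen, \emph{Pohozaev obstructions on non-starlike domains}, Calc. Var. Partial Differential Equations 18 (2003), 189--205.

\bibitem{MP} R.~Molle and D.~Passaseo, \emph{Uniqueness of solutions for nonlinear Dirichlet problems with supercritical growth}, arXiv:1912.12243.

\bibitem{NS} K.~Nagasaki and T.~Suzuki, \emph{Radial solutions for $\Delta u+\lambda e^u=0$ on annuli in higher dimensions}, J. Differential Equations 100 (1992), 137--161.

\bibitem{NTV} F.~Nazarov, S.~Treil and A.~Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. 190 (2003), 151--239.

\bibitem{P} S.~I. Poho\v{z}aev, \emph{On the eigenfunctions of the equation $\Delta u+\lambda f(u)=0$}, Dokl. Akad. Nauk SSSR 165 (1965), 36--39.

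\bibitem{Schaaf} R.~Schaaf, \emph{Uniqueness for semilinear elliptic problems: supercritical growth and domain geometry}, Adv. Differential Equations 5 (2000), 1201--1220.

\bibitem{Schmitt} K.~Schmitt, \emph{Positive solutions of semilinear elliptic boundary value problems}, in Topological Methods in Differential Equations and Inclusions, Kluwer, Dordrecht, 1995, 447--500.

\bibitem{Stein} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{T} G.~Tarantello, \emph{On nonhomogeneous elliptic equations involving critical Sobolev exponent}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 9 (1992), 281--304.

\bibitem{Tr} N.~S. Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. 17 (1967), 473--483.

\bibitem{Zhang} K.~Zhang, \emph{Uniqueness for a semilinear elliptic equation in non-contractive domains under supercritical growth conditions}, Electron. J. Differential Equations 1999, no.~33, 1--10.

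\end{thebibliography}

\end{document}
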